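\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theo}{Theorem}
\newtheorem{Proposition}[Theo]{Proposition}
\newtheorem{Lemma}[Theo]{Lemma}
\newtheorem{Corollary}[Theo]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\We}{\mathit{We}}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\artanh}{artanh}

\title[Lifetime of shape oscillations at every Mach number]{The lifetime of shape oscillations of a bubble at every Mach number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Small perturbations of a spherical gas bubble in an inviscid compressible liquid decay like $e^{-\Gamma t}$. For small Mach number $\epsilon$, Costin, Tanveer and Weinstein proved that $\Gamma=A_\epsilon\We\,\epsilon^{-3}\exp(-B\We/\epsilon^2)$ with $A_\epsilon=A_0+O(\epsilon^2/\We)$, where $\We$ is the Weber number. We determine the lifetime $1/\Gamma$ for all $\epsilon$ and $\We$, up to an additive error of at most $8\epsilon$. For $\We\ge12\epsilon^2$ we express $\Gamma$ exactly by convergent series. We also expand $A_\epsilon$ to all orders. The expansion oscillates with $\We/\epsilon^2$, so it is not a power series.
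\end{abstract}

\maketitle

\section{Introduction and outline}

A gas bubble at rest in an unbounded, inviscid and compressible liquid is a sphere. When it is deformed, surface tension makes it oscillate, and the oscillation dies out by radiating sound. We ask how long this takes in the linear model of Shapiro and Weinstein \cite{SW}. With the radius and the cavitation number equal to $1$, the velocity potential $\Psi$ and the surface displacement $\beta$ satisfy
\begin{subequations}\label{lin}
\begin{align}
\epsilon^2\partial_t^2\Psi&=\Delta\Psi, && r>1,\\
\partial_r\Psi&=\partial_t\beta, && r=1,\\
\partial_t\Psi&=3\gamma\Big(\frac12+\frac2{\We}\Big)\langle\beta,Y_0^0\rangle Y_0^0-\frac1{\We}(2+\Delta_S)\beta, && r=1,\\
\langle\beta,Y_1^m\rangle&=0, && |m|\le1 .
\end{align}
\end{subequations}
Here $\epsilon$ is the Mach number, $\We$ is the Weber number, $\gamma>1$ is the polytropic exponent of the gas, and the $Y_l^m$ are spherical harmonics. Sound travels one bubble radius in time $\epsilon$.

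A \emph{scattering resonance} is a number $\lambda$ for which \eqref{lin} has a nonzero outgoing solution proportional to $e^{-i\lambda t}$. For every $\epsilon>0$ the resonances lie in the lower half plane, at a positive distance $\Gamma$ from the real axis \cite[Theorem 3.2]{SW}. For small $\epsilon$, smooth surface perturbations decay pointwise like $e^{-\Gamma t}$ \cite[Theorem 5.1]{SW}. We call $1/\Gamma$ the lifetime and write
\[
N=\We/\epsilon^2 .
\]
The following result settled a conjecture made in \cite{SW}.

\begin{Theo}[Costin, Tanveer and Weinstein \cite{CTW}]\label{old}
For sufficiently small $\epsilon$,
\begin{equation}\label{defA}
\Gamma=\frac{A_\epsilon\We}{\epsilon^3}\,e^{-BN},\qquad A_\epsilon=A_0+O(1/N),
\end{equation}
where $B\approx0.26924$ and $A_0\approx e^{-2.1465}$.
\end{Theo}

We know of no later refinement. The recent papers \cite{LS,AFJL} study bubble resonances in models with an interior acoustic field or with viscosity, and do not address the minimum $\Gamma$.

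Theorem \ref{old} gives no information at a specified value of $\epsilon$, and the error it allows in the lifetime is exponentially large. To remove both limitations, define for $l\ge2$
\begin{equation}\label{defM}
M_l(z)=\sum_{k=0}^l m_kz^{-2k},\qquad m_k=\frac{(2k)!\,(l+k)!}{4^k(k!)^2(l-k)!},\qquad R_l=1-\frac{zM_l'}{2M_l},
\end{equation}
\begin{equation}\label{defX}
X_l(z)=\frac{M_l(z)}{z}\Big(\frac{z^2}{Q_l}-R_l(z)\Big),\qquad Q_l=\frac{(l+2)(l-1)}{N}.
\end{equation}
We shall see that the real Laurent polynomial $X_l$ has exactly one positive zero $x_l$, and that the following maximum exists:
\[
T_l=X_l'(x_l),\qquad \cT=\max_{l\ge2}T_l .
\]

\begin{Theo}\label{main}
Let $\epsilon>0$ and $\We>0$ be arbitrary.
\begin{itemize}
\item[(a)] We have $\cT-6\le(\epsilon\Gamma)^{-1}\le\cT+8$. If $N\ge5$, then
\[
\cT-1\le\frac1{\epsilon\Gamma}\le\cT+3 .
\]
\item[(b)] If $N\ge12$, then $\epsilon\Gamma$ is the minimum, over the $l$ with $T_l\ge60$, of the absolutely convergent series
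\begin{equation}\label{series}
\sum_{n=0}^\infty\frac{(-1)^n}{(2n+1)!}\,\frac{d^{2n}}{dz^{2n}}\Big(\frac{z-x_l}{X_l(z)}\Big)^{2n+1}\bigg|_{z=x_l}.
\end{equation}
\item[(c)] As $N\to\infty$, $(\epsilon\Gamma)^{-1}=\cT+O(1/\cT)$. Equivalently,
\[
\Gamma=\frac{1+O(N^2e^{-2BN})}{\epsilon\cT}.
\]
\end{itemize}
\end{Theo}

Our second result describes the prefactor $A_\epsilon$ in \eqref{defA}. Let $s_*$ be the unique root in $(0,1)$ of $\artanh s-s=s^3/(1+s^2)$, and put $\sigma=s_*^2\approx0.662044$. The constants of Theorem \ref{old} are
\begin{equation}\label{BA}
B=\frac{2\sigma(1-\sigma)}{1+\sigma},\qquad A_0=\frac{\sqrt\sigma\,(1-\sigma)^{3/2}}{1+\sigma}\exp\Big(\frac{2\sigma-1}{1+\sigma}\Big).
\end{equation}
Four further constants are given in closed form in \eqref{consts}:
\[
\ell_0\approx0.41535,\qquad \ell_1\approx2.9071,\qquad a\approx9.740,\qquad b\approx0.4307 .
\]

\begin{Theo}\label{allorders}
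Let $\theta$ be the fractional part of $\ell_0N-\ell_1$. There are real polynomials $p_j$ of degree at most $2j$, with $p_1(\vartheta)=-a+b\vartheta^2$, such that for every $n\ge1$, as $N\to\infty$,
\[
A_\epsilon=A_0\min_{\vartheta\in\{-\theta,\,1-\theta\}}\Big(1+\sum_{j=1}^n\frac{p_j(\vartheta)}{N^j}\Big)+O(N^{-n-1}).
\]
Every resonance with $|\Im\lambda|=\Gamma$ belongs to a spherical harmonic degree $l$ with $|l-\ell_0N+\ell_1|\le\frac12+O(1/N)$.
\end{Theo}

Taking $n=1$ gives the following.

\begin{Corollary}
As $N\to\infty$, the limit points of $N(A_0-A_\epsilon)$ fill the interval $[A_0(a-b/4),A_0a]\approx[1.126,1.139]$. Hence the order of the error in Theorem \ref{old} is optimal, and $A_\epsilon$ has no asymptotic power series in $\epsilon^2/\We$.
\end{Corollary}

The constants $\ell_0$ and $\ell_1$ are already present in \cite{CTW}, where the degree is optimized as a continuous variable. It is noted there that discreteness does not affect $A_0$.

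\begin{Remark}
The two formulas differ substantially at moderate $N$. For $N=968/43\approx22.5$ one has $x_2^2=1/2$ and $T_2>518$, so $(\epsilon\Gamma)^{-1}>517$. Formula \eqref{defA} with $A_\epsilon$ replaced by $A_0$ gives about $163$.
\end{Remark}

\begin{Remark}
We do not claim that the numerical constants in Theorem \ref{main} are optimal. When $\cT<6$, our proof gives only $\frac12\le(\epsilon\Gamma)^{-1}\le9$. We have not been able to decide whether the bounds of Proposition \ref{mode} below can be improved to $T_l\le\tau_l\le T_l+1$ for all $l$ and $Q$.
\end{Remark}

\section{Proof of Theorem \ref{main}: reduction to one degree}

Let $h_l$ be the spherical Hankel function of the first kind. By separation of variables \cite{SW,CTW}, $\lambda$ is a resonance exactly when $z=\epsilon\lambda\ne0$ solves
\begin{equation}\label{res}
zh_l(z)+Qh_l'(z)=0,\qquad Q=Q_l,
\end{equation}
for some $l\in\{0,2,3,\dots\}$. For $l\ge2$ the number $Q_l$ is as in \eqref{defX}, and
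\[
Q_0=\epsilon^2\Big(\frac{3\gamma}2+\frac{6\gamma-2}{\We}\Big)\ge\frac4N .
\]
Let $\tau_l$ be the largest value of $1/|\Im z|$ over the roots of \eqref{res}. Then $(\epsilon\Gamma)^{-1}=\sup_l\tau_l$.

The main step is an estimate that is uniform in $l$ and $Q$. In it, $X_l$, $x_l$ and $T_l$ are formed with an arbitrary $Q>0$ in place of $Q_l$.

\begin{Proposition}\label{mode}
Let $l\ge2$ and $Q>0$.
\begin{itemize}
\item[(i)] $\tau_l\le\max(T_l,5)+3$.
\item[(ii)] If $T_l\ge6$, then $\tau_l\ge T_l-1$.
\item[(iii)] If $T_l\ge60$, then \eqref{series} converges absolutely to $1/\tau_l$, and
\[
|T_l/\tau_l-1|\le\tfrac52\eta^2,\qquad \eta:=\frac{12l}{x_lT_l}.
\]
\end{itemize}
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{main}(a),(b)]
For $l=0$, equation \eqref{res} is $z^2+iQ_0z-Q_0=0$. Solving it gives $\frac12\le\tau_0\le\max(1,N/2)$.

For $l=2$, Lemma \ref{basic} below gives $x_2^2=Q_2R_2(x_2)\le12/N$ and $T_2\ge2M_2(x_2)R_2(x_2)/x_2^2$. Hence $T_2\ge2/Q_2=N/2$, and also
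\[
T_2\ge2w(1+6w+27w^2),\qquad w=N/12 .
\]
In particular $T_2>6$ for $N\ge5$, and $T_2\ge68w$ for $N\ge12$.

By (i) and the bound on $\tau_0$, all degrees satisfy $\tau_l\le\max(\cT,5)+3$. If $\cT\ge6$, then (ii) gives $\sup_l\tau_l\ge\cT-1$. This proves (a).

If $N\ge12$, then $\tau_2\ge68w-1$. This exceeds $\tau_0$, and it exceeds $\tau_l$ whenever $T_l<60$, since then $\tau_l<63$. Now (b) follows from (iii).
\end{proof}

\noindent\textbf{Outline of the remaining proofs.} In Section \ref{s:real} we rewrite \eqref{res} as $X_l(z)=-i$ and show that $X_l$ factors with positive coefficients. Section \ref{s:roots} proves Proposition \ref{mode}. Section \ref{s:far} shows that $\cT$ exists and discards the degrees that are far from optimal. Section \ref{s:near} treats $l$ comparable to $N$ and proves Theorem \ref{main}(c) and Theorem \ref{allorders}. The Appendix collects the Bessel expansions used there.

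Approximating a width by a real-axis quantity like $1/T_l$ is familiar from the one-level formulas of nuclear physics \cite{LT}. Lemma \ref{BW} is the classical Breit--Wigner representation of a phase derivative; compare \cite{PZ}. What we add is a uniform bound for the error. The proofs do not use Theorem \ref{old}.

\section{Derivation of an equation with real coefficients}\label{s:real}

In this section and the next we fix $l\ge2$ and $Q>0$. We drop the index from $h,M,R,X,T$ and put $L=l(l+1)$.

For $x>0$ one has $M(x)=x^2|h(x)|^2$ \cite[\S10.49(iv)]{DLMF}. Together with the Wronskian, this gives
\begin{equation}\label{logder}
\frac{xh'(x)}{h(x)}=-R(x)+\frac{ix}{M(x)} .
\end{equation}
It follows, for $z>0$ and then by analytic continuation, that
\begin{equation}\label{Xi}
X(z)+i=Q^{-1}z^2\,\overline{h(\bar z)}\,\big(zh(z)+Qh'(z)\big).
\end{equation}
All zeros of $h$ lie in the open lower half plane. Hence the roots of \eqref{res} are exactly the solutions of $X(z)=-i$ with $\Im z<0$. Since $X$ is real and odd, they are symmetric under $z\mapsto-\bar z$.

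For $x>0$, regard $m_kx^{-2k}/M(x)$ as a probability distribution on $\{0,\dots,l\}$, with mean $\kappa$ and variance $V$. Then $R=1+\kappa$ and $xR'=-2V$. We introduce two functions that do not depend on $Q$:
\begin{equation}\label{Theta}
\Theta(x)=\frac{M(2R-xR')}{x^2}=\frac{2M(R+V)}{x^2},\qquad \chi(x)=\frac{3-2R}{x}.
\end{equation}
We shall also use the recursion
\begin{equation}\label{ratio}
m_0=1,\qquad \frac{m_k}{m_{k-1}}=\frac{2k-1}{2k}\big(L-k(k-1)\big).
\end{equation}

\begin{Lemma}\label{basic}
On $(0,\infty)$ the following hold.
\begin{itemize}
\item[(a)] $R$ decreases from $l+1$ to $1$, so $X$ has exactly one zero $x_l$. The function $\Theta$ decreases strictly from $\infty$ to $0$. Moreover
\begin{equation}\label{ode}
X'=\Theta+\chi X,\qquad \chi^2\le2\Theta,\qquad T=\Theta(x_l)\ge 2M(x_l)R(x_l)/x_l^2 .
\end{equation}
\item[(b)] If $\Theta(x)\ge5$, then $x^2\Theta(x)\ge\frac52L$. If $\Theta(x)\ge6$, then $x^2\Theta(x)\ge3l^2$.
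\end{itemize}
\end{Lemma}

\begin{proof}
(a) The claim about $R$ follows from $R=1+\kappa$ and $V>0$. The monotonicity of $\Theta$ follows from
\begin{equation}\label{minform}
x^2\Theta(x)=2\min_{c\in\mathbb R}\sum_{k=0}^l m_kx^{-2k}\big(k+1+(k-c)^2\big).
\end{equation}
Differentiating $X=xM\,(1/Q-R/x^2)$ gives $X'=\Theta+\chi X$. The atom at $k=0$ has mass $1/M$, so $\kappa^2\le MV$. Therefore
\[
x^2\chi^2=(2\kappa-1)^2\le\max(1,4\kappa^2)\le4M(R+V)=2x^2\Theta .
\]

(b) Both claims are immediate if $x^2\ge L/2$. For $x^2<L/2$ we first show that
\begin{equation}\label{mk}
m_k\ge(L/2)^k,\qquad 0\le k\le l .
\end{equation}
By \eqref{ratio}, $m_k/m_{k-1}\ge L/2$ exactly when $k(2k-1)\le L$. So the sequence $m_k(2/L)^k$ first increases and then decreases, and it suffices to check $k=l$. That case reads $((2l-1)!!)^2\ge(L/2)^l$, and it is an equality for $l=2$. On passing from $l-1$ to $l\ge3$, the left side is multiplied by $(2l-1)^2$ and the right side by
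\[
\frac{l(l-1)}2\Big(\frac{l+1}{l-1}\Big)^l\le4l(l-1)<(2l-1)^2 .
\]
This proves \eqref{mk}. Now \eqref{minform} gives
\[
x^2\Theta\ge2\sum_{k=0}^l\big(k+1+(k-l/2)^2\big)=\tfrac16(l+1)(l+2)(l+6).
\]
The last number exceeds $\frac52L$ by $\frac16(l+1)(l-3)(l-4)\ge0$. It exceeds $3l^2$ by $\frac16l(l-4)(l-5)+2>0$.
\end{proof}

\begin{Lemma}\label{factor}
There are $g_0,\dots,g_l>0$ such that
\[
X(z)=\Big(z-\frac{x_l^2}z\Big)G(z),\qquad G(z)=\sum_{k=0}^l g_kz^{-2k}.
\]
In particular $T=2G(x_l)$.
\end{Lemma}

\begin{proof}
We have $X(z)/z=\sum_{k=0}^{l+1}e_kz^{-2k}$ with $e_k=m_k/Q-km_{k-1}$, where $m_{-1}=m_{l+1}=0$. Here $e_0>0>e_{l+1}$. By \eqref{ratio}, $m_k/(km_{k-1})$ is strictly decreasing for $1\le k\le l+1$, so the sequence $e_k$ changes sign once. Since $\sum_{k=0}^{l+1}e_kx_l^{-2k}=0$, all earlier partial sums are positive. Take $g_k=x_l^{2k}\sum_{j\le k}e_jx_l^{-2j}$.
\end{proof}

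\section{Location of the roots of \eqref{res}}\label{s:roots}

We bound the distance of a root from the real axis by means of the function
\[
\psi=\frac{X'}{1+X^2},\qquad x>0 .
\]

\begin{Lemma}\label{BW}
Let $x+iy$ be a root of \eqref{res}. If $x>0$, then $1/|y|\le1+\psi(x)$. If $x=0$, then $1/|y|\le1$.
\end{Lemma}

\begin{proof}
The left side of \eqref{res} equals $e^{iz}z^{-l-2}P(z)$, where $P$ is a polynomial with $P(0)\ne0$. Its zeros $z_j$ lie in the lower half plane. By \eqref{Xi}, on $(0,\infty)$ we have $\arg P=\arg(X+i)+\arg h-x$ up to a constant. By \eqref{logder}, $(\arg h)'=1/M$. Hence
\[
\sum_j\frac{|\Im z_j|}{|x-z_j|^2}=-(\arg P)'(x)=1-\frac1{M(x)}+\psi(x).
\]
Keep one term on the left. For $x=0$, note that the right side tends to $1$ as $x\downarrow0$.
\end{proof}

\begin{Lemma}\label{key}
Let $T^*=\max(T,5)$. Then $X'\le\big(\sqrt{T^*}+\sqrt2\,|X|\big)^2$ on $(0,\infty)$.
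\end{Lemma}

\begin{proof}
Suppose first that $T\ge5$. For $x\ge x_l$, Lemma \ref{factor} and $G'<0$ give
\begin{equation}\label{right}
X'(x)\le2G(x)\le T .
\end{equation}
For $x<x_l$, write $x=x_le^{-\xi}$, $p=\sinh\xi$ and $q=G(x)/G(x_l)$. The positivity of the $g_k$ gives $1\le q\le e^{2l\xi}$ and $|G'|\le2lG/x$. Therefore
\[
|X|=x_lTpq,\qquad X'\le Tq\,e^\xi(\cosh\xi+2lp)=Tq\big(1+(2l+1)pe^\xi\big).
\]
Since $e^\xi\le1+2p$ and $4l+2\le(l+\frac54)^2$, the last bracket is at most $(1+(l+\frac54)p)^2$. Also $q^{-1/2}\ge e^{-l\xi}\ge1-lp$, which implies $\sqrt q\le1+lpq$. Consequently
\[
X'\le T\big(1+(2l+\tfrac54)pq\big)^2 .
\]
By Lemma \ref{basic}(b), $(2l+\frac54)^2\le5L\le2x_l^2T$. This proves the claim when $T\ge5$.

Now let $T<5$, and choose $x_0<x_l$ with $\Theta(x_0)=5$. For $x\ge x_0$, \eqref{ode} gives $X'\le5+\sqrt{10}\,|X|$, which is sufficient.

For $x<x_0$, let $\widetilde X$ be the function \eqref{defX} formed with $\widetilde Q=x_0^2/R(x_0)<Q$. Its zero is $x_0$, so the first case applies to it. We have $X<\widetilde X<0$ on $(0,x_0)$, and both functions satisfy the differential equation in \eqref{ode}. Where $\chi\ge0$, this gives $X'\le\widetilde X'$. Where $\chi<0$, the function $r\mapsto\sqrt{\Theta+|\chi|r}$ has slope at most $1/\sqrt2$ on $[0,\infty)$, so
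\[
\sqrt{X'}\le\sqrt{\widetilde X'}+\big(|X|-|\widetilde X|\big)/\sqrt2 .
\]
In both cases the bound for $\widetilde X$ implies the bound for $X$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mode}(i)]
By Lemma \ref{key} and the Cauchy--Schwarz inequality, $\psi\le T^*+2$. Apply Lemma \ref{BW} and the symmetry of the roots.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mode}(ii)]
Put $z=x_le^{-\xi-i\alpha}$. By Lemma \ref{factor}, the equation $X(z)=-i$ becomes
\[
f(\xi,\alpha):=\sinh(\xi+i\alpha)\sum_{k=0}^l w_ke^{2k(\xi+i\alpha)}=\frac{i}{x_lT},
\]
where $w_k=g_kx_l^{-2k}/G(x_l)>0$ and $\sum w_k=1$. Since $T\ge6$, Lemma \ref{basic}(b) gives
\[
\frac{l^2}{x_l^2(T-1)^2}\le\frac{T}{3(T-1)^2}\le\frac1{2T}\le\frac1{12}.
\]
So we may define $\alpha_1\in(0,\pi/2)$ by $\sin\alpha_1=1/(x_l(T-1))$. Then
\[
(2l+1)\alpha_1\le\frac{5\pi}4\,l\sin\alpha_1<\frac\pi2,\qquad \cos2l\alpha_1\ge1-2l^2\sin^2\alpha_1\ge1-\frac1T .
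\]

Consider the rectangle $[0,\xi_1]\times[0,\alpha_1]$ with $\xi_1$ large. On $\xi=0$ we have $\Re f=-\sin\alpha\sum w_k\sin2k\alpha\le0$. On $\xi=\xi_1$ we have $\Re f>0$, because the term $\frac12w_le^{(2l+1)\xi}\cos((2l+1)\alpha)$ dominates. On $\alpha=0$ we have $\Im f=0$. On $\alpha=\alpha_1$,
\begin{align*}
\Im f&=\sum_k w_ke^{2k\xi}\big(\sinh\xi\cos\alpha_1\sin2k\alpha_1+\cosh\xi\sin\alpha_1\cos2k\alpha_1\big)\\
&\ge\sin\alpha_1\cos2l\alpha_1\ge\frac1{x_lT}.
\end{align*}
By the Poincar\'e--Miranda theorem, $f=i/(x_lT)$ at some point of the rectangle. There $\alpha>0$, and the corresponding root satisfies $0<-\Im z\le x_l\sin\alpha_1=1/(T-1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mode}(iii)]
By Lemma \ref{basic}(b), $\eta^2\le48/T\le4/5$. Put
\[
\rho=\frac{x_l}{8l}=\frac3{2\eta T},\qquad H(z)=\frac{z-x_l}{X(z)}=\frac1{(1+x_l/z)G(z)} .
\]
On the disc $|z-x_l|\le\rho$ we have
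\[
\Big|\frac{G(z)}{G(x_l)}-1\Big|\le\Big(1-\frac1{8l}\Big)^{-2l}-1<0.3,\qquad \Big|1+\frac{x_l}z\Big|\ge\frac{29}{15}.
\]
So $H$ is analytic there, and $|H|\le3/(2T)=\eta\rho<\rho$. The equation $X=-i$ reads $z=x_l-iH(z)$. By Lagrange's inversion theorem it has exactly one root in the disc, namely
\[
z_*=x_l+\sum_{n\ge1}\frac{(-i)^n}{n!}\,(H^n)^{(n-1)}(x_l).
\]
Cauchy's estimate bounds the $n$th term by $\rho\eta^n/n$. Since $H$ is real on the real axis, $-\Im z_*$ equals \eqref{series}. Its first term is $1/T$, and the remaining terms sum in absolute value to at most
\[
\frac{\rho\eta^3}{3(1-\eta^2)}\le\frac{5\eta^2}{2T}.
\]

It remains to show that $z_*$ is a root nearest to the real axis. We first note that
\begin{equation}\label{loc}
\psi(x)\le4+\frac1{|x-x_l|},\qquad x>0,\ x\ne x_l .
\end{equation}
For $x>x_l$ this follows from \eqref{right} and $X\ge(x-x_l)G$. For $x<x_l$ it follows from $X'\le2T+4X^2$, a consequence of Lemma \ref{key}, and from $|X|\ge(x_l-x)T$.

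Now let $z=x+iy$ be a root with $x\ge0$ and $1/|y|=\tau_l$. By (ii), $|y|\le1/(T-1)$. By Lemma \ref{BW}, $x>0$ and $\psi(x)\ge T-2$. Then \eqref{loc} gives $|x-x_l|\le1/(T-6)$, so
\[
|z-x_l|\le\frac{\sqrt2}{T-6}<\frac{1.6}T<\rho .
\]
Hence $z=z_*$.
\end{proof}

\section{Analysis of the degrees far from the optimal one}\label{s:far}

From now on $Q=Q_l$. We write $\log_+=\max(\log,0)$.

\begin{Lemma}\label{crude}
Let $l\ge2$ and $\omega_l=l(l+1)/x_l^2$. Then
\[
T_l\le18N\exp\Big(3N\,\frac{\log_+\omega_l}{\omega_l}\Big).
\]
For fixed $N$, $T_l\to0$ as $l\to\infty$. In particular the maximum $\cT$ exists.
\end{Lemma}

\begin{proof}
Evaluate all functions at $x_l$, and put $\mu=(l+2)(l-1)$ and $\omega=\omega_l$. The equation $X(x_l)=0$ gives
\begin{equation}\label{Rom}
R=\frac{Nx_l^2}{\mu}=\frac{NL}{\mu\omega}\in\Big[\frac N\omega,\frac{3N}{2\omega}\Big].
\end{equation}
By \eqref{ratio}, $m_kx_l^{-2k}\le\omega^k$. By Markov's inequality, the indices $k\le2\kappa$ carry at least half of the mass. Hence $M\le4R\max(1,\omega)^{2R}$. Since $V\le l\kappa$, \eqref{Theta} and \eqref{Rom} give
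\[
T_l\le\frac{2M(l+1)R}{x_l^2}\le\frac{8N(l+1)R}{\mu}\exp\Big(3N\,\frac{\log_+\omega}\omega\Big).
\]
The first claim follows from $R\le l+1$ and $(l+1)^2\le9\mu/4$.

For the second claim it suffices to bound $R$ independently of $l$. If $\omega\ge\frac12$, then $R\le3N$. Otherwise $R\le1+\sum_kk2^{-k}=3$.
\end{proof}

If $\omega_l\le1.08$ or $\omega_l\ge50$, the lemma gives
\begin{equation}\label{small}
T_l\le18Ne^{N/4}.
\end{equation}
Since $B>\frac14$, these degrees will be negligible. For every other degree, \eqref{Rom} gives $l+1\ge N/50$, and we can write
\begin{equation}\label{param}
x_l=\nu\sqrt{1-s^2},\qquad \nu=l+\tfrac12,\qquad s\in I:=[0.25,\,0.995].
\end{equation}

\section{Analysis of the case $l\asymp N$}\label{s:near}

Let $N\to\infty$ and consider the degrees for which \eqref{param} holds. The symbol $\sim$ denotes a complete asymptotic expansion, uniform for $s\in I$, whose coefficients are real analytic on $(0,1)$. We shall only compose and invert such expansions, and never differentiate a remainder. Put $\phi(s)=\artanh s-s$.

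The equation $X(x_l)=0$ reads
\begin{equation}\label{Neq}
N=\Big(1-\frac9{4\nu^2}\Big)\frac{R}{1-s^2}.
\end{equation}
Insert \eqref{Rexp} from the Appendix and solve for $\nu$. We find that $\nu$ is comparable to $N$, and
\begin{equation}\label{nuexp}
\nu\sim N\nu_0(s)+\nu_1(s)+\frac{\nu_2(s)}N+\cdots,
\end{equation}
where
\[
\nu_0=\frac{1-s^2}s,\qquad \nu_1=\frac{1-2s^2}{2s^3},\qquad \nu_2=\frac{9s}{4(1-s^2)}+\frac{5-s^2}{8s^5}.
\]
Substituting this in \eqref{Texp} gives
\begin{equation}\label{logT}
\log\frac1{NT_l}\sim-NS(s)+F_0(s)+\frac{F_1(s)}N+\cdots,
\end{equation}
where, with $E$ as in \eqref{Texp},
\[
S=2\nu_0\phi,\qquad F_0=\log\frac{s(1-s^2)^{3/2}}{1+s^2}-2\nu_1\phi,\qquad F_1=\frac{\nu_1-E}{\nu_0}-2\nu_2\phi .
\]

\begin{Lemma}\label{max}
The function $S$ has exactly one critical point $s_*$ in $(0,1)$, and it is a nondegenerate maximum. At $s_*$ we have $S=B$, $F_0=\log A_0$, and
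\begin{gather*}
S''=-\frac{4(\sigma^2+2\sigma-1)}{1-\sigma^2},\qquad F_0'=\frac{3-9\sigma+2\sigma^2}{\sqrt\sigma\,(1-\sigma^2)},\\
F_1=-\frac{13-17\sigma+18\sigma^2+27\sigma^3}{6\sigma(1-\sigma^2)} .
\end{gather*}
\end{Lemma}

\begin{proof}
Let $K(s)=\phi(s)-s^3/(1+s^2)$. Since $\phi'=s^2/(1-s^2)$,
\[
S'=-\frac{2(1+s^2)}{s^2}K,\qquad K'=\frac{2s^2(s^4+2s^2-1)}{(1-s^2)(1+s^2)^2}.
\]
So $K$ starts from $0$, decreases, and then increases to $+\infty$. It therefore has one zero $s_*$ in $(0,1)$, and $K'(s_*)>0$. The listed values follow by substituting $\phi(s_*)=s_*^3/(1+\sigma)$.
\end{proof}

\subsection{Maximizing $T_l$ over the integers}

Evaluate all functions at $s_*$, where $\nu_0'=-(1+\sigma)/\sigma$, and define
\begin{equation}\label{consts}
\ell_0=\nu_0,\qquad \ell_1=\frac12-\nu_1-\nu_0'\frac{F_0'}{S''},\qquad a=-F_1-\frac{(F_0')^2}{2S''},\qquad b=-\frac{S''}{2(\nu_0')^2}.
\end{equation}
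Note that $b>0$. For each degree write
\[
l=\ell_0N-\ell_1+\vartheta,\qquad D_l=\log\frac{e^{BN}}{A_0NT_l}.
\]

\begin{proof}[Proof of Theorem \ref{allorders} and Theorem \ref{main}(c)]
Suppose first that $\vartheta$ stays in a bounded set. The right side of \eqref{Neq} increases with $s$, and equals $\nu/\nu_0(s)+O(1)$ on $I$. So \eqref{param} holds, with $s\to s_*$. Since $\nu_0'\ne0$, we can invert \eqref{nuexp}:
\[
s\sim s_*+\sum_{j\ge1}\frac{d_j(\vartheta)}{N^j},\qquad d_1=\frac{F_0'}{S''}+\frac{\vartheta}{\nu_0'} ,
\]
where $d_j$ is a polynomial of degree at most $j$.

Insert this in \eqref{logT} and use $S'(s_*)=0$. We obtain an expansion of $D_l$ in positive powers of $1/N$, in which the coefficient of $N^{-j}$ is a polynomial in $\vartheta$ of degree at most $j+1$. The first coefficient is
\[
F_1+F_0'd_1-\tfrac12S''d_1^2=-a+b\vartheta^2 .
\]
Exponentiating gives polynomials $p_j$ of degree at most $2j$ such that
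\begin{equation}\label{pj}
\frac{e^{BN}}{A_0NT_l}\sim1+\sum_{j\ge1}\frac{p_j(\vartheta)}{N^j},\qquad p_1=-a+b\vartheta^2,
\end{equation}
uniformly for bounded $\vartheta$. Some integer $l$ has $|\vartheta|\le\frac12$, so $\cT\ge(1-O(1/N))e^{BN}/(A_0N)$.

Now let $l$ be any degree with $T_l\ge\cT-4$. Then $D_l\le C/N$, and \eqref{small} fails for large $N$. Hence \eqref{param} holds. By \eqref{logT} and Lemma \ref{max}, there are $c,C>0$ with
\[
D_l\ge cN(s-s_*)^2-C|s-s_*|-C/N .
\]
Thus $s-s_*=O(1/N)$, and $\vartheta$ is bounded by \eqref{nuexp}. Comparing \eqref{pj} for $l$ with \eqref{pj} for the integer nearest to $\ell_0N-\ell_1$, we get $\vartheta^2\le\frac14+O(1/N)$. For large $N$ this forces $\vartheta\in\{-\theta,1-\theta\}$.

By Theorem \ref{main}(a), a degree with $\tau_l=(\epsilon\Gamma)^{-1}$ has $\tau_l\ge\cT-1$. For large $N$ it is not $l=0$, and Proposition \ref{mode}(i) gives $T_l\ge\cT-4$. This proves the last assertion of Theorem \ref{allorders}. It also shows that both $\cT$ and $\sup_l\tau_l$ are attained among the two degrees with $\vartheta\in\{-\theta,1-\theta\}$.

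For these two degrees, $x_l/l\to\sqrt{1-\sigma}$ and $T_l/\cT\to1$. So $\eta=O(1/\cT)$, and Proposition \ref{mode}(iii) gives $\tau_l=T_l+O(1/\cT)$. This proves Theorem \ref{main}(c). Finally,
\[
A_\epsilon=\frac{e^{BN}}{N}\,\epsilon\Gamma=\frac{e^{BN}}{N\cT}\big(1+O(\cT^{-2})\big),
\]
and the expansion of Theorem \ref{allorders} follows from \eqref{pj}.
\end{proof}

\section{Appendix: Debye expansions of $R$ and $\Theta$}

Let $x=\nu\sqrt{1-s^2}$ and $\nu\to\infty$. We use Debye's expansions \cite[\S10.19(ii), \S10.41(ii)]{DLMF}, which hold uniformly for $s$ in compact subsets of $(0,1)$; see also \cite[Chapter 11]{Olver}. They state that
\begin{align*}
Y_\nu(x)&\sim-\sqrt{\frac2{\pi\nu s}}\;e^{\nu\phi(s)}\sum_{k\ge0}\frac{(-1)^kU_k(1/s)}{\nu^k},\\
xY_\nu'(x)&\sim\sqrt{\frac{2\nu s}\pi}\;e^{\nu\phi(s)}\sum_{k\ge0}\frac{(-1)^kV_k(1/s)}{\nu^k},
\end{align*}
and that $J_\nu(x)$ and $J_\nu'(x)$ are $O(e^{-\nu\phi(s)})$. The polynomials $U_k$ and $V_k$ satisfy $U_0=V_0=1$, $U_1(p)=(3p-5p^3)/24$ and
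\[
V_{k+1}=U_{k+1}+p(p^2-1)\big(\tfrac12U_k+pU_k'\big).
\]

Since $M=\frac{\pi x}2(J_\nu^2+Y_\nu^2)$, the function $R$ differs from $\frac12-xY_\nu'/Y_\nu$ by an exponentially small amount. Hence
\begin{align}
M&\sim\frac{x}{\nu s}\,e^{2\nu\phi}\Big(1+\frac{5-3s^2}{12s^3\nu}+\cdots\Big),\notag\\
R&\sim\nu s+\frac{2s^2-1}{2s^2}-\frac{(1-s^2)(5-s^2)}{8s^5\nu}+\cdots.\label{Rexp}
\end{align}

Bessel's equation and \eqref{logder} give the exact identity
\[
-xR'=\nu^2-x^2-(R-\tfrac12)^2+x^2/M^2 ,
\]
whose last term is exponentially small. Therefore
\[
2R-xR'\sim\nu\,\frac{1+s^2}s+\frac{1-2s^2+2s^4}{s^4}+\cdots .
\]
By \eqref{Theta}, we conclude that
\begin{equation}\label{Texp}
\begin{gathered}
\Theta\sim\frac{(1+s^2)\,e^{2\nu\phi}}{\nu s^2\sqrt{1-s^2}}\Big(1+\frac{E(s)}\nu+\cdots\Big),\\
E(s)=\frac{5-3s^2}{12s^3}+\frac{1-2s^2+2s^4}{s^3(1+s^2)} .
\end{gathered}
\end{equation}

\end{document}
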